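# The Tzitzéica and sinh-Gordon mean field equations: degree formula and existence on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jevnikar and Yang proved that the Tzitzéica mean field equation is solvable in every noncritical parameter chamber if the surface has positive genus. We remove the genus hypothesis in all but finitely many chambers. For the sinh-Gordon equation we remove it in every chamber. We also compute the Leray–Schauder degree of both equations in every chamber and every genus. On the sphere this degree often vanishes, and existence for arbitrary, non-symmetric data is obtained from equivariant degrees and Smith theory.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented surface of area 1, let $h_1,h_2$ be smooth positive functions, and let $a\in\{1,2\}$. Consider
$$-\Delta u=\rho_1\Big(\frac{h_1e^{u}}{\int_M h_1e^{u}}-1\Big)-\rho_2\Big(\frac{h_2e^{-au}}{\int_M h_2e^{-au}}-1\Big),\qquad \int_M u=0. \tag{1}$$
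This is the Tzitzéica equation for $a=2$ and the sinh-Gordon equation for $a=1$. The noncritical parameters $\rho=(\rho_1,\rho_2)$ form the chambers
$$\mathcal C_{k,l}=\big(8\pi k,\,8\pi(k+1)\big)\times\big(8\pi l/a,\,8\pi(l+1)/a\big),\qquad k,l\in\mathbb N=\{0,1,\dots\}.$$

### Previous results

For $a=2$, Jevnikar and Yang [JY] proved quantization of the blow-up masses and deduced solvability in every chamber *when $M$ has positive genus*. For $a=1$ this existence theorem is due to Battaglia, Jevnikar, Malchiodi and Ruiz [BJMR]. Both proofs use two disjoint non-contractible curves.

On the sphere with $a=1$, existence was known for $\min(k,l)=0$ [Zh], for $k=l$ [J1, J2], and for $\{k,l\}=\{1,3\}$ [JWY2]. For $a=2$ and $k,l\ge1$, we know only of results in the first supercritical range [J3].

For $a=1$ the degree was known when $\min(k,l)\le1$ [JWY2], extending the scalar formula of Chen and Lin [CL]. Complete degree formulas were recently obtained for a different problem, the $SU(3)$ Toda system [LLWYZ, HWZ]. That system has five possible local masses at a regular point, whereas (1) has infinitely many.

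### New results

**Theorem 1.** *Let $M=S^2$, with any metric and any smooth positive $h_1,h_2$.*

1. *If $a=1$, then (1) has a solution for every $\rho$ in every chamber.*
2. *If $a=2$, there is a finite set $\mathcal E\subset\{k\ge4,\ l\ge6\}$, independent of $g,h_1,h_2$, such that (1) has a solution for every $\rho\in\mathcal C_{k,l}$ with $(k,l)\notin\mathcal E$.*

We do not know whether $\mathcal E$ can be taken empty, and our proof gives no explicit bound on it.

Put $q=xy^a$ and
$$D(x,y)=\sum_{n\equiv0,1\ (\mathrm{mod}\ a+1)}\pm\,x^{\frac{n(n-1)}{a(a+1)}}\,y^{\frac{n(n+a)}{a+1}}=\prod_{\alpha\in\mathcal R}(1-\alpha). \tag{2}$$
Here $n\in\mathbb Z$, and the sign is $+$ for $n\equiv0$ and $-$ for $n\equiv 1$. The set $\mathcal R$ consists of the monomials $q^j,\ yq^{j-1},\ y^{-1}q^j$ and, if $a=2$, also $y^{\pm2}q^{2j-1}$, for $j\ge1$. Formula (2) is the triple product identity for $a=1$ and the quintuple product identity for $a=2$ [Be].

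Let $G$ be a finite group of orientation-preserving isometries of $M$. For $G$-invariant $h_i$ and $\rho\in\mathcal C_{k,l}$, let $d^G_{k,l}$ be the Leray–Schauder degree of (1) on $G$-invariant functions.

**Theorem 2.** *If the non-free orbits of $G$ have cardinalities $n_1,\dots,n_b$, then*
$$\sum_{k,l}d^G_{k,l}x^ky^l=\frac{D(x^{|G|},y^{|G|})^{\chi(M/G)-b}\prod_{j=1}^bD(x^{n_j},y^{n_j})}{(1-x)(1-y)}.$$
*In particular, the ordinary degrees have generating function $D^{\chi(M)}/((1-x)(1-y))$.*

In genus at least 2, the degree is therefore at least the number of partitions of $\min(k,\lfloor l/a\rfloor)$. When all solutions are nondegenerate, this is a superpolynomial lower bound for their number. The bound stated in [JY] is polynomial.

On the sphere, for fixed $l$, the ordinary degree vanishes for all large $k$. Theorem 1 rests instead on the following criterion, in which the data need no symmetry.

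**Theorem 3.** *Let $G\subset SO(3)$ be finite, with a normal subgroup of prime power order and cyclic quotient. If $d^G_{k,l}\ne0$, then (1) is solvable on $S^2$ for all $g,h_1,h_2$ and all $\rho\in\mathcal C_{k,l}$.*

## 2. Quantization

We need the quantization of [JY, JWY1] for varying weights that may tend to zero, so we prove it in that generality. We use the following result of [LWYZ], which is Theorem A in [JY].

**(L)** If $\Delta v+e^v=4\pi\sum_p n_p\delta_p$ in $\mathbb R^2$, with finitely many $n_p\in\mathbb N$ and $\int e^v<\infty$, then $\int e^v\in8\pi\mathbb N$.

Set $\kappa_1=1$, $\kappa_2=-a$, $\Gamma(z)=-\frac1{2\pi}\log|z|$, and
$$\Lambda=8\pi\mathbb N\times\tfrac{8\pi}a\mathbb N,\qquad Q(m)=(m_1-m_2)^2-8\pi(m_1+m_2/a).$$
If $m\ge0$, $m\neq0$ and $Q(m)=0$, then $\kappa_i(m_1-m_2)\ge8\pi$ for exactly one $i$. We call it the *dominant index* of $m$.

A sequence $\mu^n=(\mu^n_1,\mu^n_2)$ of positive $C^1$ functions on a disc $B$ is *admissible* if it is bounded in $L^1$ and
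$$\log\mu_i^n=\kappa_i\,\Gamma*\nu^n+V_i^n,\qquad \nu^n=(\mu_1^n-\mu_2^n)1_B,$$
with $\nabla V_i^n$ locally uniformly bounded. Admissibility passes to smaller discs.

**Proposition 4.** *Let $\mu^n$ be admissible and converge weakly to a pair of measures $\mu$. Then the set $S$ of atoms of $\mu$ is finite, and $\mu^n$ is locally bounded off $S$. Each $m=\mu(\{p\})$, $p\in S$, satisfies $Q(m)=0$ and $m\in\Lambda$. If $i$ is its dominant index, then $\mu_i^n\to0$ locally uniformly off $S$.*

*Proof.* **Pohozaev identity.** We symmetrize as in [OS]. Drop the index $n$ and put $P=\mu_1+\mu_2/a$. Testing the equation for $\nabla P$ with $\phi\in C_c^\infty(B;\mathbb R^2)$ gives
$$\int P\operatorname{div}\phi+\int\phi\cdot\Big(\mu_1\nabla V_1+\frac{\mu_2}a\nabla V_2\Big)=\frac1{4\pi}\iint\frac{(\phi(z)-\phi(z'))\cdot(z-z')}{|z-z'|^2}\nu(z)\nu(z'). \tag{3}$$
Take $\phi=(z-p)\psi((z-p)/r)$, where the cutoff $\psi$ equals 1 on $B_1$ and is supported in $B_2$. The kernel is uniformly bounded. It equals 1 on $B_r(p)^2$ and is $O(\sqrt r)$ if one point lies outside $B_{\sqrt r}(p)$. Letting $n\to\infty$ and then $r\to0$ gives $Q(m)=0$. Hence $|m|:=m_1+m_2\ge4\pi$, and $S$ is finite.

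**Small mass.** If $\int_{B_{2r}(z)}(\mu_1+\mu_2)\le1$ and $r|\nabla V_i|\le C$ there, then
$$r^2\mu_i+r|\nabla\log\mu_i|\le C'\quad\text{on }B_r(z). \tag{4}$$
Indeed, scale to $r=1$. On $B_{3/2}$ we have $\log\mu_i=\kappa_i\Gamma*(\nu1_{B_2})+W$ with $|\nabla W|\le C$, and Jensen's inequality gives $W\le C$. The Brezis–Merle inequality [BM] then bounds $\mu_i$ in $L^3(B_{3/2})$, and (4) follows.

Thus $\mu^n$ and $\Gamma*\nu^n$ are locally bounded off $S$. Along a subsequence, either $\mu_i^n\to0$ off $S$, or $V_i^n$ is locally bounded and $\mu_i^n\to r_i>0$ off $S$. In the second case the mean of $\log r_i$ on $|z-p|=s$ is
$$\big(\kappa_i(m_1-m_2)/2\pi+o(1)\big)\log(1/s).$$
For dominant $i$, Jensen's inequality then contradicts $r_i\in L^1$.

**Integrality.** Suppose that atoms $m\notin\Lambda$ occur. Let $m_*$ be the infimum of $|m|$ over all such atoms of all admissible sequences. Choose one with $|m|<m_*+\frac14$, located at $0$. Shrink $B$ to $B_{2\delta}$ so that $|\nabla V_i^n|\le C$ and the total mass is at most $|m|+\frac14$.

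Let $B_{s_n}(z_n)$ be a smallest disc carrying mass $|m|-\frac14$. Then $s_n,z_n\to0$. Along a subsequence, the rescalings $\tilde\mu^n=s_n^2\mu^n(z_n+s_n\,\cdot)$ converge to some $\tilde\mu$ on $\mathbb R^2$. They are admissible on every disc. The atoms of $\tilde\mu$ have size less than $m_*$, so they lie in $\Lambda$. The total mass $m'=\tilde\mu(\mathbb R^2)$ satisfies $Q(m')=0$: apply (3) as before, with centre $z_n$ and radius $Rs_n$, and let $n\to\infty$ and then $R\to\infty$.

We claim that $m'\in\Lambda$. The regular parts $r_1,r_2\in L^1(\mathbb R^2)$ of $\tilde\mu$ cannot both be positive, since $r_1^ar_2$ would then be a positive constant. If $r_j>0$, then $\log\tilde\mu_j^n\to\log r_j$ in $L^1_{\rm loc}$, and $v=\log(|\kappa_j|r_j)$ solves
$$\Delta v+e^v=-\kappa_j\sum_p(\tilde\mu_1-\tilde\mu_2)(\{p\})\,\delta_p .$$
The coefficients on the right lie in $4\pi\mathbb Z$. They are positive because $j$ is not dominant at any atom. So (L) proves the claim.

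Next let $i$ be dominant for $m$, and let $w(s)$ be the mean of $\log\mu_i^n$ on $|z-z_n|=s$, for $2s_n\le s\le\delta$. The mass outside $B_{s_n}(z_n)$ is at most $\frac12$, so (4) gives $\log\mu_i^n=w(s)+O(1)$. For small $\delta$ we also have
$$sw'(s)=-\frac{\kappa_i}{2\pi}\int_{B_s(z_n)}\nu^n+O(\delta)\le-3.$$
Therefore
$$\int_{Rs_n<|z-z_n|<\delta}\mu_i^n\le C(Rs_n)^2e^{w(Rs_n)}\le C\int_{R/2<|z|<R}\tilde\mu_i^n .$$
Letting $n\to\infty$ and then $R\to\infty$ gives $m_i=m_i'$.

Since $Q(m)=Q(m')=0$, either $m=m'$, or their other coordinates add up to $2m_1+8\pi/a$ (if $i=1$) or to $2m_2+8\pi$ (if $i=2$). In each case $m\in\Lambda$, a contradiction. ∎

Let $\mathcal G$ be the mean-zero Green operator of $M$, and write $\nu=\mu_1-\mu_2$. Applying the proposition in isothermal charts gives:

**Corollary 5.** *Let $\mu_i^n=\lambda_i^nh_i^ne^{\kappa_i\mathcal G\nu^n}$ have bounded masses, with $\log h_i^n$ bounded in $C^1$. Along a subsequence, either $\mu^n$ is bounded in $L^\infty$, or $\lambda_i^n\to0$ for some $i$. Whenever $\lambda_i^n\to0$, every limit of $\int\mu_i^n$ lies in $\frac{8\pi}{|\kappa_i|}\mathbb N$.*

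Hence $d^G_{k,l}$ is well defined and independent of $h_i$ and of $\rho\in\mathcal C_{k,l}$.

## 3. Proof of Theorem 2

Product formulas for degree differences, unnormalized equations and interpolation of Green operators also appear, for other equations, in [HWZ, AHWZ]. Here we localize at the critical points of a Morse function.

For $m=(8\pi k,8\pi l/a)$ write $\mathbf x^m=x^ky^l$. All functions in this section are $G$-invariant.

### Step 1: removing the normalization

Put $w_i(\mu)=h_ie^{\kappa_i\mathcal G\nu}$. By commutativity of the fixed point index, $d^G_{k,l}$ is the index of $\mu\mapsto(\rho_iw_i/\int w_i)_i$ on $L^\infty(M)^2$.

Let $\Phi_\lambda(\mu)=\lambda w(\mu)$, and consider its fixed points with masses below a given bound. By Corollary 5, they are bounded when $\lambda$ stays in a compact subset of $(0,\infty)$, and their masses approach $\Lambda$ as $\lambda\to0$. So for $m\in\Lambda$ the index $N(m)$ of $\Phi_\lambda$ on $\{|\int\mu-m|<1\}$ is defined and constant for small $\lambda$.

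Now consider the homotopy
$$\mu_i=\min\Big(\lambda,\ \frac{\rho_i}{\int w_i}\Big)\,w_i. \tag{5}$$
For large $\lambda$ this is the original map, because $\int w_i\ge\min h_i$.

For $\lambda$ in a compact subset of $(0,\infty)$ its fixed points are bounded. Otherwise one of the two prefactors would tend to 0. That would force $\int\mu_i=\rho_i$, contrary to Corollary 5.

For small $\lambda$ the masses are close to $\Lambda$, hence strictly below $\rho$. So (5) agrees with $\Phi_\lambda$ near its fixed points. Therefore
$$d^G_{k,l}=\sum_{m\in\Lambda,\ m<\rho}N(m). \tag{6}$$
In particular, $Z=\sum N(m)\mathbf x^m$ is independent of the $h_i$. It remains to show that $Z$ is the numerator in Theorem 2. We fix a mass bound and compute $Z$ up to that order.

### Step 2: localization

Near a point with stabilizer $\mathbb Z_j$, take a holomorphic coordinate $z$ in which the stabilizer acts by rotations. Then $z^j$ is a coordinate on $M/G$.

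Choose a Morse function on $M/G$ with local maxima at all branch points. After composing it with a diffeomorphism, we may assume that near each critical point its lift $f$ equals, up to a constant,
$$-|z|^{2j},\qquad |z|^2,\qquad\text{or}\qquad \operatorname{Re}z^2.$$
The last two forms occur only on free orbits.

Let $U$ be an invariant union of disjoint coordinate discs $B_p$ about the critical points, of a common small radius. Write $cU$ for the union of the concentric discs scaled by $c$. Choose an invariant area form $dA$ that is Euclidean on $U$. Take $h_i\,dV_g=e^{tf}dA$, and regard $\mu$ as a density with respect to $dA$. For $s\in[0,1]$ set
$$\mathcal G_s\nu=(1-s)\mathcal G\nu+s\sum_p1_{B_p}\,\Gamma*(\nu1_{B_p}),$$
$$\Phi_{\lambda,s}(\mu)_i=\lambda(1-s1_{M\setminus U})\,e^{tf+\kappa_i\mathcal G_s\nu}.$$
These are compact maps of $L^\infty(M)^2$.

Sequences of fixed points obeying the mass bound are admissible on each $B_p$, with $\nabla(V_i-tf)$ locally bounded independently of $t,s,\lambda$. Identity (3) with $\phi=\psi\nabla f$, for a cutoff $\psi\ge0$, gives
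$$t\int\psi|\nabla f|^2P\le C,$$
with $C$ independent of $t$. An atom carries $P$-mass at least $2\pi$. So we can fix $t$ so large that no limit has an atom in $\overline{\frac12U}\setminus\frac14U$. For $s=0$, the same argument in a finite atlas excludes atoms in all of $M\setminus\frac14U$.

Thus for small $\lambda$, $N(m)$ is the index of $\Phi_{\lambda,0}$ on
$$\mathcal U_m=\Big\{\mu:\ \Big|\int\mu-m\Big|<1,\ \ \|\mu\|_{L^\infty(M\setminus\frac12U)}<1\Big\}.$$

Consider a sequence of fixed points in $\overline{\mathcal U_m}$, with arbitrary $s$. The atoms of any limit lie in $\frac14U$, so $\mathcal G_s\nu$ is bounded outside $\frac12U$.

- If $\lambda\to0$, then $\mu\to0$ uniformly outside $\frac12U$, and the mass in each disc approaches $\Lambda$. So for small $\lambda$ no fixed point lies on $\partial\mathcal U_m$.
- If $\lambda$ stays away from 0, the last assertion of Proposition 4 excludes atoms. So the fixed points are bounded.

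We may therefore deform to $s=1$. There the map is a product, over the critical orbits, of the model maps
$$\mu_i\mapsto\lambda e^{tf+\kappa_i\Gamma*\nu}$$
on $\mathbb Z_j$-invariant functions on a disc. The same argument shows that the index of a model map on the analogue of $\mathcal U_m$ is constant for small $\lambda$. In particular, the additive constant in $f$ is irrelevant.

Let $Z_p$ be the generating series of these local indices. Its constant term is 1, because fixed points with mass near 0 are uniformly small, and the map is a contraction near 0. Additivity and the product property of the index give
$$Z=\prod_{\text{critical orbits }Gp}Z_p\big(x^{|Gp|},y^{|Gp|}\big). \tag{7}$$

### Step 3: a maximum contributes $D$

At a maximum, the model map takes values in $C(\overline B)^2$ and commutes with all rotations. The index of an $S^1$-equivariant compact map on an invariant open set equals the index of its restriction to the fixed subspace [IMV, Wa]. So it suffices to compute the radial indices $N_{\rm rad}(m)$.

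For radial $\mu$, the potential $\Gamma*\nu$ is bounded away from the origin in terms of the mass. So the origin is the only possible atom, and $N_{\rm rad}(m)$ is defined for all $m\in\Lambda$. It vanishes unless $Q(m)=0$. Moreover, Step 1 applies to the radial problem.

Let $m(r)$ be the mass in $B_r$ of a radial solution. Since $(\Gamma*\nu)'=-(m_1(r)-m_2(r))/2\pi r$, differentiation gives
$$\frac d{dr}\Big(8\pi^2r^2P+Q(m(r))\Big)=8\pi^2r^2P\,tf'(r)\le0.$$
Hence $Q(m(r))<0$. If $Q(\rho)>0$, the radial version of (5) therefore has no fixed point for large $\lambda$, and $\sum_{m<\rho}N_{\rm rad}(m)=0$.

Now let one coordinate of $\rho$ tend to infinity. We find that $N_{\rm rad}$ sums to zero on every row and every column of $\Lambda$.

The zeros of $Q$ in $\Lambda$ are exactly the exponents in (2), with $n=l-ak$. Two of them share a column when they are exchanged by $n\mapsto1-n$, and a row when they are exchanged by $n\mapsto-a-n$. These reflections generate a transitive group, and each swaps the two residue classes. Since $N_{\rm rad}(0)=1$, we get $Z_p=D$, whatever the stabilizer.

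### Step 4: minima and saddles

Apply (7) with the trivial group to three Morse functions on $S^2$, whose numbers of maxima, saddles and minima are $(1,0,1)$, $(2,1,1)$ and $(1,1,2)$. We may use the same disc radius and the same $t$ for these and for $M$.

The three products are equal, so $Z_{\max}Z_{\rm sad}=Z_{\min}Z_{\rm sad}=1$. Hence $Z_{\min}=D$ and $Z_{\rm sad}=D^{-1}$. On $M/G$, the number of extrema minus the number of saddles is $\chi(M/G)$. Theorem 2 now follows from (6) and (7). ∎

## 4. Proof of Theorem 3

By uniformization we may write $g=e^\varphi g_0$, with $g_0$ round of area 1. Solve $-\Delta_0u_0=(\rho_1-\rho_2)(1-e^\varphi)$. Then $u$ solves (1) exactly when $u-u_0$ solves it, up to a constant, for $g_0$ and the weights $h_ie^{\varphi+\kappa_iu_0}$. So we assume $g=g_0$.

Suppose that (1) has no solution. On mean-zero $H^1$ functions, with the Dirichlet norm, put
$$J_{s,\tau}(u)=\frac\tau2\|u\|^2-\Psi_s(u),\qquad \Psi_s(u)=\sum_i\frac{\rho_i}{|\kappa_i|}\log\int (h_i)^se^{\kappa_iu}.$$
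Here $s\in[0,1]$ and $\tau\in[1,1+\delta]$, with $\delta$ so small that $\rho/\tau\in\mathcal C_{k,l}$. By Corollary 5, all critical points lie in some open ball $B_R$. Choose $C_0$ larger than the supremum of all $|J_{s,\tau}|$ on $\overline B_{2R}$. Then choose $R'>2R$ with $\delta R'^2>4(C_0+1)$.

The maps $\nabla\Psi_s$ form a compact family. So if $E$ is a sufficiently large finite sum of eigenspaces of $\Delta$, the restrictions to $E$ satisfy:

- no $J_{s,\tau}$ has a critical point with $R\le\|u\|\le R'$;
- $J_{1,1}$ has no critical point in $\overline B_{R'}$;
- $\deg(\nabla J_{0,1},B_R\cap E^G,0)=d^G_{k,l}$.

From now on we work in $E$. A bound on critical points does not bound gradient trajectories, so we modify the flow, in the spirit of [Lu].

Let $\beta(u)\in[1,1+\delta]$ be a Lipschitz function of $\|u\|$, equal to 1 on $B_R$ and to $1+\delta$ outside $B_{2R}$. Let $v_s(u)$ be the point closest to 0 on the segment $\{\nabla J_{s,\tau}(u):1\le\tau\le\beta(u)\}$. The minimizing $\tau$ is $\langle\nabla\Psi_s(u),u\rangle/\|u\|^2$, truncated to $[1,\beta(u)]$. So $v_s$ is locally Lipschitz, and
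$$\langle v_s,\nabla J_{s,\tau}\rangle\ge\|v_s\|^2\qquad(1\le\tau\le\beta(u)).$$

Along the flow of $-v_s$, the function $J_{s,1}$ decreases everywhere, and $J_{s,1+\delta}$ decreases outside $B_{2R}$. The limit sets of a complete orbit in $\overline B_{R'}$ consist of zeros of $v_s$, which lie in $B_R$. Hence $J_{s,1}>-C_0$ and $J_{s,1+\delta}<C_0$ along that orbit. Subtracting gives $\delta\|u\|^2<4C_0$.

So $\overline B_{R'}$ is an isolating neighbourhood for every $s$. Its invariant set is empty at $s=1$. By continuation [Co], the Conley index at $s=0$ is trivial.

At $s=0$ everything is $G$-invariant. By Sard's theorem, choose $c_1,c_2\in(C_0,C_0+1)$ so that
$$W=\{J_{0,1+\delta}\le c_1,\ J_{0,1}\ge-c_2\}\subset B_{R'}$$
is a compact $G$-manifold with corners. Its boundary lies outside $\overline B_{2R}$. The flow enters through the first face and leaves through $W^-=W\cap\{J_{0,1}=-c_2\}$. Thus $(W,W^-)$ is an index pair, and its $G$-fixed part is an index pair in $E^G$. After equivariant triangulation, $X=W/W^-$ is a finite contractible $G$-complex.

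We conclude by a classical argument (see [Ol]). Let $G_0$ be the normal $p$-subgroup. By Smith's theorem [Br, Ch. III], $X^{G_0}$ is $\mathbb F_p$-acyclic, hence $\mathbb Q$-acyclic. So a generator of $G/G_0$ acts on it with Lefschetz number 1. For a periodic simplicial map, the Lefschetz number is the Euler characteristic of the fixed set. Hence $\chi(X^G)=1$.

The Poincaré–Hopf formula for the Conley index [Mc] now gives
$$d^G_{k,l}=\deg(v_0,B_{R'}\cap E^G,0)=\chi(X^G)-1=0,$$
a contradiction. ∎

## 5. Proof of Theorem 1 for $a=1$

Theorem 3 applies to the Klein four-group $V$ and to the tetrahedral group $T$, since $T/V\cong\mathbb Z_3$. Their non-free orbits have sizes $2,2,2$ and $4,4,6$ respectively.

Put $K=\lfloor k/2\rfloor$ and $L=\lfloor l/2\rfloor$. By Theorem 2, $d^V_{k,l}$ and $d^T_{k,l}$ are the coefficients $F_V[K,L]$ and $F_T[K,L]$ of $x^Ky^L$ in
$$F_V=\frac1{(1-x)(1-y)}\prod_{\alpha\in\mathcal R}\frac{(1-\alpha)^2}{1+\alpha},\qquad F_T=\frac{D(x^2,y^2)^2}{(1-x)(1-y)}\prod_{\alpha\in\mathcal R}\frac1{1+\alpha^3}.$$

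Write $(z;q)=\prod_{j\ge0}(1-zq^j)$. Let $a=1$, so that $q=xy$. Kronecker's identity, a case of Ramanujan's ${}_1\psi_1$ sum [Be], states that
$$\frac{(q;q)^2(-x;q)(-y;q)}{(-q;q)^2(x;q)(y;q)}=1+2\sum_{n\ge1}\frac{x^n+y^n}{1+q^n}.$$
It follows that
$$F_V(-x,-y)=(-xq;q)(-yq;q)\Big((-q;q)+2\sum_{n\ge1}(x^n+y^n)\prod_{j\ge1,\,j\ne n}(1+q^j)\Big).$$
All terms have nonnegative coefficients. The monomial $x^nq^j$ occurs in the last bracket unless $j=n\ge1$. In that case it occurs in the product as $x^{n-1}\cdot xq^n$. The same holds for $y^nq^j$.

So $(-1)^{K+L}F_V[K,L]>0$ for all $K,L$, and Theorem 3 applies. ∎

## 6. Proof of Theorem 1 for $a=2$

Now $q=xy^2$. The coefficients of $x^0$ and $x^1$ in $F_V$ are
$$\frac{1-y}{1+y},\qquad\frac{-2-y+3y^5}{1+y}.$$
The coefficients of $y^0,y^1,y^2$ are
$$\frac{1-x}{1+x},\qquad\frac{-2-x+3x^2}{1+x},\qquad\frac{2+x+x^2-4x^3}{1+x}.$$
None of these series has a zero coefficient. This settles $k\le3$ and $l\le5$. The two groups do not settle every chamber, since $F_V[2,3]=F_T[2,3]=0$.

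It remains to show that $F_V[K,L]$ and $F_T[K,L]$ have only finitely many common zeros. Put $\ell=L-2K$, so that $x^Ky^L=q^Ky^\ell$. Any infinite sequence of distinct pairs $(K,L)$ has a subsequence of one of the following types:

- **(A)** $K$ is fixed and $L\to\infty$;
- **(B)** $K\to\infty$ and $\ell/\sqrt K\to-\infty$;
- **(C)** $K\to\infty$ and $\ell/\sqrt K$ converges in $(-\infty,+\infty]$.

We show that eventually $F_V[K,L]\ne0$ in cases (A) and (B), and $F_T[K,L]\ne0$ in case (C).

### Case (A)

Let $H=\prod_{\alpha}(1-\alpha)^2/(1+\alpha)$ and $t=-q$. Substituting in the product and using Euler's identity $(t;t^2)(-t;t)=1$ gives
$$(1+x)H\big|_{x=-1}=4A_0(t),\qquad A_0=(-t;t)^2(-t^2;t^2),$$
$$(1+y)H\big|_{y=-1}=4A_1(t),\qquad A_1=(-t;t)^2(-t;t^2).$$
The coefficient of $x^K$ in $F_V$ is a polynomial in $y$ divided by $1+y$. So for large $L$,
$$(-1)^{K+L}F_V[K,L]=2\,[t^K]\frac{A_1(t)}{1+t}>0 .$$

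### Case (B)

Put $d=-\ell$ and $t=p^2$, with $p>0$ small. Regard $F_V$ and $H$ as functions of $q$ and $y$. Then $(-1)^KF_V[K,L]$ is the coefficient of $p^{2K}$ in
$$\frac1{2\pi i}\oint_{|y|=p^{1/2}}F_V\,y^{d-1}\,dy .$$
Shrink the contour to $|y|=p^{\lfloor d/3\rfloor+1/2}$. We cross simple poles on the circles $|y|=p^n$, $1\le n\le d/3$. They are $y=\pm p^n$ for odd $n$, and $y=-q^{n/2}$ for even $n$.

By (2), the substitution $y\mapsto qy$ multiplies $D$, and hence $H=D^3/D(x^2,y^2)$, by $q^{-1}y^{-3}$. Thus
$$H(q^jy)=q^{-j(3j-1)/2}y^{-3j}H(y). \tag{8}$$
Since $H=O(p^{-1/2})$ on $|y|=p^{\pm1/2}$, for large $d$ the integral over the new contour is $O(p^{d^2/5})$ as $p\to0$. As $d^2/5>2K$ eventually, it does not affect our coefficient.

The poles with $n=1$ contribute $\sum_\pm(\pm p)^dA_0/(1\mp p)$. The coefficient of $p^{2K}$ here is $2A^*(L)$, where
$$A^*(u)=\sum_{0\le 2j\le u}[t^j]A_0 .$$

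By (8), each $n\ge2$ contributes at most two terms of the form
$$c\,p^{\,r}\frac{A_i(t)}{(1+t^{n-1})(1\pm p^n)},\qquad |c|\le4,\qquad r\ge dn-\tfrac34n^2\ge d+\tfrac14dn .$$
The factor $1+t^{n-1}$ occurs in the product defining $A_i$. So the fraction is dominated coefficientwise by $A_i/(1-p)$. In turn, $A_1/(1-p)$ is dominated by $2A_0/(1-p)$, as one sees by lowering each of the distinct odd parts by one. Hence
$$\big|(-1)^KF_V[K,L]-2A^*(L)\big|\le C\sum_{n\ge2}A^*(L-dn/4). \tag{9}$$

The transformation law of the eta function gives $A_0(e^{-z})\sim c_1e^{c_2/z}$, with $c_1,c_2>0$, as $z\to0$ in closed sectors of the right half-plane. Ingham's Tauberian theorem [In] then gives $A^*(u)\asymp(1+u)^{-1/4}e^{c_3\sqrt u}$ for $u\ge0$. Consequently
$$A^*(L-v)\le CA^*(L)\,e^{-cv/\sqrt{1+L}}\qquad(v\ge0).$$
Since $L\le2K$, we have $d/\sqrt{1+L}\to\infty$. So the right side of (9) is $o(A^*(L))$, and $F_V[K,L]\neq0$ eventually.

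### Case (C)

Put $\gamma=7\pi^2/72$, $\varepsilon=\sqrt{\gamma/K}$ and $\xi=\lim\varepsilon\ell\in(-\infty,\infty]$. We use
$$F_T[K,L]=\frac1{(2\pi i)^2}\oint_{|q|=e^{-\varepsilon}}\oint_{|y|=e^{-\varepsilon/4}}F_T\,q^{-K-1}y^{-\ell-1}\,dy\,dq .$$
If $\xi=\infty$, we move the inner contour to $|y|=e^{\varepsilon/4}$ and collect the residues at $y^3=-1$. In either case $y^{-\ell}$ is bounded. The factors $(1-x)^{-1}$, $(1-y)^{-1}$ and $(1+y^3)^{-1}$ are $O(1/\varepsilon)$ on the contours.

**Minor arcs.** We have
$$\Sigma_j:=\sum_{\alpha\ne y}\alpha^j=\frac{q^j(1+y^j+y^{-j})}{1-q^j}+\frac{q^j(y^{2j}+y^{-2j})}{1-q^{2j}},\qquad|\Sigma_j|\le\frac5{j\varepsilon}.$$
Any sequence of points of the contours, or of poles, has a subsequence along which
$$y\to e^{i\theta},\qquad q=\zeta e^{-\varepsilon(1+i\tau)},\qquad \varepsilon\tau\to0,\qquad (1+\tau^2)^{-1}\to\varrho\in[0,1],$$
for some fixed $\zeta$ with $|\zeta|=1$. Then $\varepsilon\operatorname{Re}\Sigma_j\to\varrho c_j/j$, where
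$$c_j=\begin{cases}1+2\cos j\theta+\cos2j\theta,&\zeta^j=1,\\ -\cos2j\theta,&\zeta^j=-1,\\ 0,&\text{otherwise.}\end{cases}$$
Expanding the logarithms and using dominated convergence gives
$$\varepsilon\log\prod_{\alpha\ne y}|1+\alpha|^{-1}\to\varrho\sum_{j\ge1}\frac{(-1)^jc_j}{j^2},\qquad \varepsilon\log\prod_{\alpha\ne y}|1-\alpha|\to-\varrho\sum_{j\ge1}\frac{c_j}{j^2}. \tag{10}$$

Now $(-1)^jc_j$ is at most 1 for odd $j$ and at most 4 for even $j$. So the first limit is at most $\pi^2/8+\pi^2/6=3\gamma$. Equality requires $\varrho=1$, $\zeta=-1$ and $e^{i\theta}=\pm1$.

Apply this to $(q^3,y^3)$, and note that $D(x^2,y^2)=O(\varepsilon^{-1/2})$ by the series (2). We find that $F_T$, or its residue, can reach the size $e^{(\gamma+o(1))/\varepsilon}$ only if $\tau\to0$, $q^3\to-1$ and $y^3\to\pm1$.

In that situation $q^2$ and $y^2$ tend to cube roots of unity. The second limit in (10), applied to $(q^2,y^2)$, shows that $D(x^2,y^2)$ is exponentially small unless $q^2\to1$ and $y^2\not\to1$.

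Let $\omega=e^{2\pi i/3}$ and fix a small $\eta>0$. Up to an error $O(e^{(2\gamma-c)/\varepsilon})$ with $c>0$, we may therefore restrict the integral to the major arcs
$$q=-e^{-z},\quad z=\varepsilon(1+i\tau),\quad|\tau|\le\eta;\qquad y=y_0e^{-zs},\quad|\operatorname{Im}(zs)|\le\eta,\quad y_0\in\{\pm\omega,\pm\omega^2\}.$$

**Major arcs.** Poisson summation in $D(x^2,y^2)=\sum_jq^{3j^2+j}(y^{-6j}-y^{6j+2})$ gives
$$D(x^2,y^2)=(1-y_0^2)\sqrt{\pi/(3z)}\;e^{z(3s^2-s)}\,(1+O(\varepsilon)).$$

Put $\beta=6z$ and $[u]_\pm=\prod_{n\ge0}(1\pm e^{-\beta(n+u)})(1\pm e^{-\beta(n+1-u)})$. With $\pm1=y_0^3$, sorting the factors by parity gives
$$\prod_\alpha\frac1{1+\alpha^3}=\frac{[1/2]_+^{1/2}}{[s/2]_\pm\,[(s+1)/2]_\mp\,[s+1/2]_-}.$$
Jacobi's imaginary transformation gives, uniformly for small $|\arg\beta|$ and $|\beta u|$,
$$[u]_+=e^{\frac{\pi^2}{6\beta}+\frac\beta2(u^2-u)}(1+O(\beta)),\qquad[u]_-=2\sin(\pi u)\,e^{-\frac{\pi^2}{3\beta}+\frac\beta2(u^2-u)}(1+O(\beta)).$$
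Therefore
$$(1-x)(1-y)F_T=\frac{\pi(1-y_0^2)^2}{12z}\,e^{\gamma/z+z(3s^2-s)/2}\,g_\pm(s)\,(1+O(\varepsilon)),$$
where
$$g_+(s)=\frac1{\cos(\pi s/2)\cos\pi s},\qquad g_-(s)=\frac1{\sin(\pi s/2)\cos\pi s}.$$

On the contours, $s=(\pm\frac14+iv)/(1+i\tau)$ with $v$ real. For small $\eta$ we have there $|e^{z(3s^2-s)/2}g_\pm(s)|\le Ce^{-|v|}$. Also
$$\frac\gamma z+Kz=\frac{2\gamma}\varepsilon-\frac{\gamma\tau^2}{\varepsilon(1+i\tau)}.$$
Dominated convergence in the variables $v$ and $\tau/\sqrt\varepsilon$ now yields, for a constant $C_1>0$,
$$(-1)^KF_T[K,L]=C_1\varepsilon^{3/2}e^{2\gamma/\varepsilon}\big(b_+I_+(\xi)+b_-I_-(\xi)+o(1)\big), \tag{11}$$
where
$$b_\pm=\sum_{y_0^3=\pm1,\ y_0^2\neq 1}\frac{(1-y_0^2)^2\,y_0^{-\ell}}{(1-y_0)(1+y_0^{-2})},\qquad I_\pm(\xi)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/4}g_\pm(s)e^{\xi s}\,ds .$$
If $\xi=\infty$, the moved contour carries the factor $e^{-\varepsilon\ell/4}\to0$, and only the residue at $s=0$ remains. So (11) holds with $I_+(\infty)=0$ and $I_-(\infty)=2/\pi$.

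**The main term does not vanish.** Direct evaluation gives
$$b_+=2\operatorname{Re}\big((1-\omega^2)\omega^{-\ell}\big)\in\{0,\pm3\},\qquad b_-=2\operatorname{Re}\big(-3\omega(-\omega)^{-\ell}\big)\in\{\pm3,\pm6\}.$$
For finite $\xi$, use $g_\pm(s+2)=-g_\pm(s)$ and shift the line of integration by 2. The poles crossed are $\frac12,1,\frac32$ for $g_+$, and $\frac12,\frac32,2$ for $g_-$. With $\sigma=e^{\xi/2}$, the residues give
$$I_+(\xi)=\frac{\sqrt2\,\sigma}{\pi(1+\sqrt2\,\sigma+\sigma^2)},\qquad I_-(\xi)=(1+\sqrt2\,\sigma)\,I_+(\xi).$$
Thus $I_->I_+\ge0$ on $(-\infty,\infty]$, and
$$|b_+I_++b_-I_-|\ge3(I_--I_+)>0 .$$
By (11), $F_T[K,L]\ne0$ eventually.

The common zeros therefore form a finite set, and Theorem 3 completes the proof. ∎
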